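\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mGHto}{\xrightarrow{\,\mathrm{mGH}\,}}
\newcommand{\VFto}{\xrightarrow{\,\mathcal{VF}\,}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\vare}{\varepsilon}

\begin{document}

\title[From Volume Convergence to Geometric Convergence]{From Volume Convergence to Geometric Convergence by Translating Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Allen and Sormani: on a closed oriented manifold, metric tensors with $(1-1/j)g_0\le g_j\le Kg_0$ which converge to $g_0$ in $L^p$, or whose volumes converge to that of $g_0$, converge in the measured Gromov-Hausdorff and volume preserving intrinsic flat senses. Distances are controlled by translating a curve in a chart and applying Fubini's theorem, and the flat distance by a straight line homotopy. The proof uses no geodesics, curvature, subsequences or compactness theorems for metric spaces, and it only requires $g_0$ to be continuous.
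\end{abstract}

\maketitle

\section{Introduction}

Analytic estimates on a sequence of Riemannian metrics tend to control integrals, such as volumes or $L^p$ norms. Gromov-Hausdorff (GH) and intrinsic flat ($\mathcal F$) convergence, and their refinements, measured Gromov-Hausdorff (mGH) and volume preserving intrinsic flat ($\mathcal{VF}$) convergence, depend on distances. Distances are measured along curves, which integrals over the manifold do not see. Allen and Sormani gave many examples in which the two kinds of limit differ \cite{AS19,AS20}. They also found hypotheses under which the limits agree, and the purpose of this paper is to prove that result by elementary means.

Throughout, $M^m$ is a compact connected oriented manifold without boundary, $g_0$ and $g_j$ are continuous Riemannian metrics on $M$, and $M_j=(M,g_j)$. We fix $K\ge1$ and numbers $c_j\in(0,1]$ with $c_j\to1$. In the conformal case the result is the following.

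\begin{thm}[{\cite[Theorem 1.1]{AS20}}]\label{thm-conf}
Let $g_j=f_j^2g_0$ with $c_j\le f_j\le K$. If $f_j\to1$ in $L^p(M,g_0)$ for some $p\in[1,\infty]$, or if $\vol_j(M)\to\vol_0(M)$, then $M_j\mGHto M_0$ and $M_j\VFto M_0$.
\end{thm}

It is a special case of the main theorem.

\begin{thm}[{\cite[Theorem 1.2]{AS20}}]\label{thm-main}
Suppose that
\begin{equation}\label{bounds}
c_j^2\,g_0\le g_j\le Kg_0,
\end{equation}
and that either
\begin{equation}\label{hyp-Lp}
\|g_j-g_0\|_{L^p(M,g_0)}\to0\quad\text{for some }p\in[1,\infty]
\end{equation}
or
\begin{equation}\label{hyp-vol}
\vol_j(M)\to\vol_0(M).
\end{equation}
Then $M_j\mGHto M_0$ and $M_j\VFto M_0$.
\end{thm}

The statements in \cite{AS20} are the cases where $g_0$ is smooth and, for $j\ge2$, $c_j=1-1/j$ or $c_j^2=1-1/j$ respectively.

The original proof first shows that a subsequence of the distance functions $d_j$ converges almost everywhere \cite[Theorem 4.4]{AS20}. It does so with tubes foliated by minimizing geodesics, which requires avoiding focal points and the cut locus, bounding the Jacobian of a normal exponential map, and parametrizing open subsets of $M\times M$ by the ends of the geodesics. The compactness theorem of Huang, Lee and Sormani \cite[Appendix]{HLS} then supplies a limit. Allen, Perales and Sormani \cite{APS} rely on the same almost everywhere convergence to obtain $\mathcal{VF}$ convergence with a diameter bound in place of $g_j\le Kg_0$. Allen \cite{All}, Allen and Bryden \cite{AB}, and Allen and Naples \cite{AN} control distances under weaker integral hypotheses with symmetric families of curves about a geodesic. Their Jacobian estimates depend on the curvature and injectivity radius of $g_0$. Flat limits can also be identified through Lipschitz-volume rigidity theorems for integral currents \cite{BCS,DP,Zus}.

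None of these tools is needed for Theorem~\ref{thm-main}. The only difficulty is to show that $\limsup d_j\le d_0$, and two observations remove it. Since $\limsup d_j$ satisfies the triangle inequality, it is enough to consider a curve inside one chart. Since $g_j\le Kg_0$, the ends of that curve may be moved at a small cost. So we can average over its Euclidean translates, and there is no Jacobian to estimate. Once $d_j\to d_0$ uniformly, the maps $p\mapsto d_j(p,\cdot)$ place all the manifolds in one Banach space, where straight segments fill in the region between $M_j$ and $M_0$.

The individual devices are not new. The bound on lengths of vectors by the volume element in Lemma~\ref{lem-stretch} comes from the proof of \cite[Theorem 4.4]{AS20}. Averaging over a family of curves is the classical length-area method, which underlies that proof as well as Fuglede's lemma \cite{Fug} and the segment inequality of Cheeger and Colding \cite{CC}. Averaging over translates in particular is the usual way to turn an almost everywhere gradient bound into a Lipschitz bound; see \cite{BDF,Dav} for related work on converging distances in the calculus of variations. Lemma~\ref{lem-flat} is an estimate of the kind proved in \cite[Appendix]{HLS}. We derive it from the Kuratowski embedding and the homotopy formula for currents, in the spirit of Sormani and Wenger \cite[Section 5]{SW}. Our contribution is to show that these devices alone prove the theorem.

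Section~\ref{sect-review} recalls the definitions, and Section~\ref{sect-example} illustrates the method with an example. Section~\ref{sect-proof} contains the whole proof. The Appendix, which is not needed for the main theorem, gives a similarly short proof of \cite[Theorem 4.4]{AS20}.

\section{Review}\label{sect-review}

\subsection{Distances and Volumes}

For each $j$, including $j=0$, we write $|v|_j$, $L_j$, $d_j$, $B_j(p,r)$ and $dV_j$ for the norm, length, distance, open balls and volume measure of $g_j$. Thus $d_j(p,q)$ is the infimum of $L_j(\gamma)$ over piecewise smooth curves from $p$ to $q$. The two inequalities in \eqref{bounds} give, respectively,
\begin{equation}\label{dist-bounds}
c_j\,d_0\le d_j\qquad\text{and}\qquad d_j\le\sqrt K\,d_0 .
\end{equation}
If $A_j$ is the matrix of $g_j$ in a $g_0$-orthonormal basis, then $|g_j-g_0|_{g_0}=|A_j-I|$ and
\[
dV_j=J_j\,dV_0,\qquad J_j=\sqrt{\det A_j}.
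\]

We recall why a sphere $S=\{x: d_0(p,x)=r\}$ has measure zero, even though $g_0$ is only continuous. If $x\in S$ and $0<s<r$, a nearly shortest curve from $x$ to $p$ contains a point $y$ with $d_0(x,y)=s$ and $d_0(y,p)<r-s/2$. The ball $B_0(y,s/2)\subset B_0(x,2s)$ misses $S$. So, in charts, $S$ has no Lebesgue density points.

\subsection{Measured Gromov-Hausdorff Convergence}

The distance $d_{GH}(M_j,M_0)$ is the infimum of the Hausdorff distances between $\varphi_j(M)$ and $\varphi_0(M)$, over distance preserving maps $\varphi_j:M_j\to Z$ and $\varphi_0:M_0\to Z$ into a common metric space.

In Fukaya's definition \cite{Fuk}, $M_j\mGHto M_0$ means that there are Borel $\delta_j$-almost isometries $M_j\to M_0$, with $\delta_j\to0$, under which the push forwards of $dV_j$ converge weakly to $dV_0$. In \cite{AS20} it is phrased as GH convergence together with
\begin{equation}\label{balls}
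\vol_j(B_j(p_j,r))\to\vol_0(B_0(p,r))\quad\text{whenever }p_j\to p\text{ and }r>0.
\end{equation}
We will verify both versions.

\subsection{Intrinsic Flat Convergence}

We need only the basic properties of push forwards of currents \cite{AK,SW}. Let $N^k$ be a compact oriented manifold, possibly with boundary, with a continuous Riemannian metric, and let $F:N\to Z$ be a Lipschitz map to a complete metric space. Then
\[
F_\#[[N]](f,\pi_1,\dots,\pi_k)=\int_N (f\circ F)\,d(\pi_1\circ F)\wedge\dots\wedge d(\pi_k\circ F)
\]
defines an integral current in $Z$ which does not depend on the metric of $N$. Its boundary and mass satisfy
\begin{equation}\label{currents}
\partial F_\#[[N]]=F_\#[[\partial N]],\qquad \mass(F_\#[[N]])\le\Lip(F)^k\vol(N).
\end{equation}

The intrinsic flat distance $d_{\mathcal F}(M_j,M_0)$ of \cite{SW} is the infimum of $\mass(R)+\mass(T)$ over distance preserving maps $\varphi_j,\varphi_0$ into a common complete space $Z$ and integral currents $R,T$ in $Z$ with
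\[
R+\partial T=\varphi_{j\#}[[M]]-\varphi_{0\#}[[M]].
\]
Finally, $M_j\VFto M_0$ means that $d_{\mathcal F}(M_j,M_0)\to0$ and $\vol_j(M)\to\vol_0(M)$.

\section{An Example}\label{sect-example}

Under the hypotheses of Theorem~\ref{thm-main}, the $g_j$-length of a fixed curve need not converge to its $g_0$-length. The following ridge, similar to those in \cite{AS19}, shows this and suggests the remedy.

\begin{ex}
On the flat torus $\R^2/\Z^2$ let $g_j=f_j^2g_0$ for $j\ge2$, where
\[
f_j(x,y)=\max\{1,\,2-j\operatorname{dist}(y,\Z)\}.
\]
Then $1\le f_j\le2$ and $f_j\to1$ in $L^1$. The curve $\gamma(t)=(t/2,0)$, $t\in[0,1]$, is $g_0$-minimizing and has $L_j(\gamma)=2L_0(\gamma)$ for all $j$. Nevertheless $d_j(\gamma(0),\gamma(1))\to L_0(\gamma)$.
\end{ex}

\begin{proof}
We have $\|f_j-1\|_{L^1}=1/j$, and $f_j=2$ along $\gamma$. The translate $\gamma+(0,1/j)$ has $g_j$-length $1/2$, and each of its ends is within $g_j$-distance $2/j$ of the corresponding end of $\gamma$. Hence $1/2\le d_j(\gamma(0),\gamma(1))\le 1/2+4/j$.
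\end{proof}

In general we do not know which translate is short, so we average over all the nearby ones.

\section{Proof of the Main Theorem}\label{sect-proof}

\subsection{Volume Convergence to Control on Lengths}

\begin{lem}\label{lem-stretch}
Suppose $g_j\ge c_j^2g_0$ and $\vol_j(M)\to\vol_0(M)$. Then the functions $e_j=c_j^{-m}J_j-1$ satisfy
\begin{equation}\label{stretch}
e_j\ge0,\qquad |v|_j\le(1+e_j)|v|_0\quad\forall v\in TM,\qquad \int_Me_j\,dV_0\to0 .
\end{equation}
In particular $J_j=c_j^m(1+e_j)\to1$ in $L^1(M,g_0)$.
\end{lem}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_m$ be the square roots of the eigenvalues of $A_j$. Each $\lambda_i/c_j$ is at least $1$, so
\[
1+e_j=\prod_{i=1}^m\frac{\lambda_i}{c_j}\ge\frac{\lambda_m}{c_j}\ge\max\{1,\lambda_m\}.
\]
Since $|v|_j\le\lambda_m|v|_0$, this gives the first two claims. The integral of $e_j$ equals $c_j^{-m}\vol_j(M)-\vol_0(M)$, which tends to $0$.
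\end{proof}

\subsection{Uniform Convergence of Distances}

\begin{prop}\label{prop-unif}
If \eqref{bounds} and \eqref{hyp-vol} hold, then $d_j\to d_0$ uniformly on $M\times M$.
\end{prop}

\begin{proof}
We claim that for every piecewise smooth curve $\gamma:[0,1]\to M$ from $p$ to $q$,
\begin{equation}\label{claim}
\limsup_{j\to\infty}d_j(p,q)\le L_0(\gamma).
\end{equation}
When $\gamma$ is cut into finitely many pieces, the left side is subadditive and the right side is additive. So we may assume that $\gamma$ is smooth and lies in one chart, which we identify with an open set $U\subset\R^m$.

Let $\gamma_z(t)=\gamma(t)+z$. Given $\delta>0$, choose a closed ball $B$ about $0\in\R^m$ so small that, for all $z\in B$, the curve $\gamma_z$ lies in $U$, has $L_0(\gamma_z)\le L_0(\gamma)+\delta$, and has its ends within $d_0$-distance $\delta$ of $p$ and $q$. The set $\gamma([0,1])+B$ is compact, so on it we have $dx\le C\,dV_0$ and $|\gamma_z'|_0\le C$, with $C$ independent of $j$ and $z$. By \eqref{dist-bounds} and \eqref{stretch}, for every $z\in B$,
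\begin{align*}
d_j(p,q)&\le 2\sqrt K\,\delta+L_j(\gamma_z)\\
&\le (2\sqrt K+1)\delta+L_0(\gamma)+C\int_0^1e_j(\gamma(t)+z)\,dt .
\end{align*}
For each fixed $t$ we have $\int_Be_j(\gamma(t)+z)\,dz\le C\int_Me_j\,dV_0$. Averaging over $z\in B$ and using Fubini's theorem, we get
\[
d_j(p,q)\le (2\sqrt K+1)\delta+L_0(\gamma)+\frac{C^2}{|B|}\int_Me_j\,dV_0 .
\]
Letting $j\to\infty$ and then $\delta\to0$ proves \eqref{claim}.

Taking the infimum over $\gamma$ gives $\limsup d_j\le d_0$. Since $d_j\ge c_jd_0$, it follows that $d_j\to d_0$ pointwise. The convergence is uniform because $M\times M$ is compact and the $d_j$ are equicontinuous:
\[
|d_j(p,q)-d_j(p',q')|\le\sqrt K\,\big(d_0(p,p')+d_0(q,q')\big).\qedhere
\]
\end{proof}

\subsection{Uniform Convergence to GH and $\mathcal F$ Convergence}

\begin{lem}\label{lem-flat}
If $g_j\le Kg_0$ and $|d_j-d_0|<\vare$ on $M\times M$, then
\[
d_{GH}(M_j,M_0)\le\vare\quad\text{and}\quad d_{\mathcal F}(M_j,M_0)\le(1+K)^{\frac{m+1}2}\vol_0(M)\,\vare .
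\]
\end{lem}

\begin{proof}
Let $Z$ be the Banach space $C(M)$ with the supremum norm. By the triangle inequality, the Kuratowski maps $\varphi_j(p)=d_j(p,\cdot)$ and $\varphi_0(p)=d_0(p,\cdot)$ are distance preserving on $M_j$ and $M_0$ respectively. By hypothesis $\|\varphi_j(p)-\varphi_0(p)\|\le\vare$ for all $p$, which gives the first estimate.

Give $N=[0,\vare]\times M$ the metric $dt^2+g_0$, and define $H:N\to Z$ by
\[
H(t,p)=\Big(1-\frac t\vare\Big)\varphi_0(p)+\frac t\vare\,\varphi_j(p).
\]
Then $\|H(t,p)-H(s,q)\|\le|t-s|+\sqrt K\,d_0(p,q)$, so $\Lip(H)\le\sqrt{1+K}$. By \eqref{currents}, the current $T=H_\#[[N]]$ has boundary $\varphi_{j\#}[[M]]-\varphi_{0\#}[[M]]$ and mass at most $(1+K)^{\frac{m+1}2}\vare\vol_0(M)$. Taking $R=0$ gives the second estimate.
\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The determinant is Lipschitz on bounded sets of matrices, so
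\[
|J_j-1|\le|J_j^2-1|=|\det A_j-\det I|\le C(m,K)\,|g_j-g_0|_{g_0}.
\]
By H\"older's inequality, \eqref{hyp-Lp} therefore implies \eqref{hyp-vol}. So the volumes converge in either case. Proposition~\ref{prop-unif} and Lemma~\ref{lem-flat} now give GH and $\mathcal F$ convergence, and hence $M_j\VFto M_0$.

By Proposition~\ref{prop-unif}, the identity maps $M_j\to M_0$ are almost isometries with errors tending to $0$. By Lemma~\ref{lem-stretch}, $dV_j\to dV_0$ in total variation. Thus $M_j\mGHto M_0$ in Fukaya's sense. If $p_j\to p$, the indicator function of $B_j(p_j,r)$ converges pointwise to that of $B_0(p,r)$ off the null set $\{d_0(p,\cdot)=r\}$. Dominated convergence and $\|J_j-1\|_{L^1}\to0$ then give \eqref{balls}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conf}]
Here $c_j^2g_0\le g_j\le K^2g_0$ and $|g_j-g_0|_{g_0}\le\sqrt m\,(K+1)|f_j-1|$, so Theorem~\ref{thm-main} applies.
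\end{proof}

\appendix

\section{Convergence of Distances Without the Upper Bound}

We bypassed \cite[Theorem 4.4]{AS20}, which assumes no upper bound on $g_j$ and has other applications \cite{APS}. It too follows from Lemma~\ref{lem-stretch} and Fubini's theorem, if the two ends of a segment are moved independently. The argument combines the Euclidean segment inequality with Fuglede's summation trick.

\begin{thm}
If $g_j\ge c_j^2g_0$ and $\vol_j(M)\to\vol_0(M)$, then a subsequence of $d_j$ converges to $d_0$ almost everywhere on $M\times M$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-stretch} we may pass to a subsequence for which $E=\sum_je_j$ is integrable. Let $\bar d=\limsup d_j$. Since $d_j\ge c_jd_0$, it suffices to show that $\bar d\le d_0$ almost everywhere.

Let $U$ be an open coordinate ball with compact closure in its chart. Integrating first in $x$ when $t\le1/2$, and first in $y$ when $t\ge1/2$, we find
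\[
\int_0^1\!\int_U\!\int_U E((1-t)x+ty)\,dx\,dy\,dt\le2^m|U|\int_UE\,dx<\infty .
\]
Hence $\int_0^1e_j((1-t)x+ty)\,dt\to0$ for almost every $(x,y)$. Writing $[x,y]$ for the coordinate segment, \eqref{stretch} gives
\begin{equation}\label{segments}
\bar d(x,y)\le L_0([x,y])\quad\text{for almost every }(x,y)\in U\times U.
\end{equation}

Now fix $\delta>0$ and $p,q\in M$. Inscribing a fine polygon in a nearly shortest curve, we obtain points $p=x_0,x_1,\dots,x_n=q$, with each consecutive pair in such a ball, for which
\[
\sum_{i=1}^nL_0([x_{i-1},x_i])<d_0(x_0,x_n)+\delta .
\]
This inequality persists on a product neighborhood of $(x_0,\dots,x_n)$ in $M^{n+1}$. For almost every tuple in that neighborhood, all $n$ edges satisfy \eqref{segments}. The triangle inequality for $\bar d$ and Fubini's theorem then give $\bar d\le d_0+\delta$ almost everywhere near $(p,q)$. Finitely many such neighborhoods cover $M\times M$, so this holds almost everywhere. Letting $\delta\to0$ along a sequence completes the proof.
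\end{proof}

\end{document}
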